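\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\bs{\backslash}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\hX{\widehat X}
\newcommand\hD{\widehat D}
\newcommand\hE{\widehat E}
\newcommand\hj{\hat\jmath}
\newcommand\cpl[1]{(#1)^{\wedge}_{\ell}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

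\title[Nonzero degree tangential maps]{Nonzero degree tangential maps for all
locally symmetric spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C35; 57T15, 55R37, 11F75}
\keywords{Locally symmetric space, compact dual, tangential map, Matsushima's
map, reductive Borel--Serre compactification}

\begin{abstract}
Every locally symmetric space of noncompact type and finite volume has a finite
cover with a tangential map to the compact dual which extends over the reductive
Borel--Serre compactification and has nonzero degree. The map can be chosen to
induce Matsushima's map, up to an automorphism of the cohomology of the dual
that fixes the characteristic classes. We assume neither equal rank, nor
compactness, nor arithmeticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\bs G/K$ be a locally symmetric space of noncompact type and finite
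volume, and let $X_u=G_u/K$ be its compact dual. Invariant forms give a
homomorphism $j^*\colon H^*(X_u,\C)\to H^*(X,\C)$, studied by Matsushima
\cite{M} for compact $X$ and by Borel \cite{B} for arithmetic $X$. It is
injective when $X$ is compact, and otherwise it kills the top class. For
arithmetic $X$, a theorem of Zucker \cite{Zu} lifts it to the cohomology of the
reductive Borel--Serre compactification $\hX$. This space has a fundamental
class, and the lift $\hj^*$ is again injective. One would like to know to what
extent these homomorphisms come from continuous maps.

Okun \cite{O}, generalizing work of Farrell and Jones \cite{FJ} on complex
hyperbolic manifolds, produced a tangential map $k$ from a finite cover of $X$
to $X_u$. He proved that $k^*=j^*$ if $G_u$ and $K$ have the same rank, and
deduced that $k$ has nonzero degree if in addition $X$ is compact. He also
reports that his thesis \cite{Oth} obtains nonzero degree in unequal rank, by
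using the choices in the construction, but with no guarantee that $k^*=j^*$. We
have not seen the thesis, and we claim no novelty for the mere existence of a
nonzero degree map when $X$ is compact. Lafont and Roy \cite[\S5]{LR} later
asked whether the degree can vanish, and what happens for $\SL(m,\R)/\SO(m)$. We
know of no earlier nonzero degree result for noncompact $X$ in any generality.

Here we remove both of Okun's hypotheses. For every $X$ we find a finite cover
$X'$ and a map $k\colon\hX'\to X_u$, tangential on $X'$, such that
\[
k^*=\hj^*\circ\alpha ,
\]
where $\alpha$ is an automorphism of the algebra $H^*(X_u,\C)$ fixing the
characteristic classes (Theorem \ref{main}). In particular $k$ has nonzero
degree, and $k^*$ has the same image as Matsushima's map. In unequal rank the
last assertion appears to be new even for compact $X$. In equal rank $\alpha$ is
the identity. In unequal rank it cannot be, for the normalization of $j^*$ used
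here, and the degrees that occur include an infinite arithmetic progression. The
cover is often explicit: for $\SL(m,\Z)$ the congruence subgroup of level $6$
will do.

As in \cite{O}, the starting point is the method of Deligne and Sullivan
\cite{DS} for trivializing flat bundles, which was carried over to semisimple
structure groups in \cite{CMP}. There are two new difficulties. The bundle to be
trivialized is no longer flat on $\hX$. Also, in unequal rank the possible
homomorphisms $k^*$ form a coset of a lattice, and it is not clear that any of
them takes values in $\im\hj^*$. We deal with both by mapping $\hX$ to a space
that has the mod $\ell$ homology of a dense subgroup of $G$. This space is built
from tuples of cosets of a unipotent subgroup, as in Zickert's work on cusped
$3$--manifolds \cite{Zi}. The use of acyclic unipotent groups to compare
reductive Borel--Serre spaces with classifying spaces appears in \cite{CJ}. A
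Deligne--Sullivan theorem for canonical extensions of vector bundles across
normal crossing divisors is proved, by another method, in \cite{IS}.

Section \ref{PRE} describes $\hX$ and the cohomology of $X_u$, and Section
\ref{EX} gives three examples. In Section \ref{MM} we define $\hj^*$ and
characterize its image. The map $\hX'\to X_u$ is constructed in Section
\ref{CTM}. In Section \ref{ND} we adjust it so that it realizes $\hj^*$.

\section{Notation and preliminary results}\label{PRE}

Let $G_c$ be a connected complex semisimple group, and let $G$ be the identity
component of a real form of $G_c$ without compact factors. Choose maximal
compact subgroups $K\subset G$ and $G_u\subset G_c$ so that
$\mathfrak g=\mathfrak k\oplus\mathfrak p$ and
$\mathfrak g_u=\mathfrak k\oplus i\mathfrak p$. Put
\[
D=G/K,\qquad X_u=G_u/K,\qquad n=\dim D,\qquad r=\rk G_u-\rk K .
\]
Both spaces carry the metrics given by the Killing form. The canonical
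$K$--bundle $p_u\colon G_u\to X_u$ is classified by a map $c_u$, which is part
of a fibration sequence $X_u\to BK\to BG_u$.

We use the following facts about a lattice $\Gamma\subset G$; see
\cite{R,Ma}. It is finitely generated. It has a subgroup of finite index which
is a product of neat irreducible lattices in connected normal subgroups of $G$.
(Neat means that the eigenvalues of each element generate a torsion-free group.)
If $\Gamma$ is irreducible and $G$ has real rank at least two, then $\Gamma$ is
arithmetic, so its commensurator $\Comm(\Gamma)$ is dense in $G$.

Unless stated otherwise, $\Gamma$ is neat and irreducible, and $X=\Gamma\bs D$.
Define a set $\mathcal P$ of parabolic subgroups of $G$ as follows. If $X$ is
compact, $\mathcal P=\{G\}$. If $X$ is noncompact and arithmetic, $\mathcal P$
consists of the rational parabolic subgroups, including $G$. In the remaining
case $G$ has real rank one, and $\mathcal P$ consists of $G$ and the stabilizers
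of the cusps. For $P\in\mathcal P$ let $N_P$ be the unipotent radical. Let
$R_P=N_PA_P$, where $A_P$ is the split component in the Langlands decomposition
(the rational one, in the arithmetic case). Then $R_P$ is normal in $P$,
$R_G=1$, and $R_Q\subset R_P$ whenever $P\subset Q$.

\begin{Definition}
Put $D_P=R_P\bs D$ and $\hD=\coprod_{P\in\mathcal P}D_P$, with the quotient
topology from the Borel--Serre bordification \cite{BS}. (In real rank one this
adds a point for each cusp, with horoballs as neighbourhoods.) The
\emph{reductive Borel--Serre compactification} of $X$ is $\hX=\Gamma\bs\hD$. If
$X$ is compact, then $\hX=X$.
\end{Definition}

The following properties are standard. See \cite{BJ,GHM} and \cite[\S1]{Zu},
together with \cite{Go} for the triangulation and \cite{GR} for real rank one.
\begin{itemize}
\item[(C1)] The set $\hD(P)=\coprod_{Q\supset P}D_Q$ is open, and the projection
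$\pi_P\colon\hD(P)\to D_P$ is continuous. The group $\Comm(\Gamma)$ acts on
$\hD$ by homeomorphisms.
\item[(C2)] The stabilizer of $x\in D_P$ is $\Gamma_x=\Gamma\cap N_P$. There is
a $\Gamma_x$--invariant open neighbourhood $U\subset\hD(P)$ of $x$ with
$\gamma U\cap U=\emptyset$ for $\gamma\in\Gamma\setminus\Gamma_x$.
\item[(C3)] $\hX$ is a compact polyhedron, and $\hX\setminus X$ is a
subpolyhedron of dimension at most $n-2$.
\end{itemize}
By (C3) we have $H^n(\hX,\Z)=H^n_c(X,\Z)=\Z$. Thus $\hX$ has a fundamental
class, and every map $\hX\to X_u$ has a degree.

Call a map from an open subset of $\hX$ to a manifold \emph{tame} if, near each
point of each $D_P$, its lift is $\pi_P$ followed by a smooth map. Tame
partitions of unity exist: as bump functions one takes the product of a bump
function on $D_P$ with cutoffs, constant near infinity, in the simple root
coordinates of $A_P$. Since $\pi_P\colon D\to D_P$ is a Riemannian submersion, a
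tame map defined on all of $\hX$ has bounded derivative on $X$.

The set $\widehat G=\coprod_P R_P\bs G$ is a principal $K$--bundle over $\hD$;
over $\hD(P)$ it is the pullback of $R_P\bs G\to D_P$ under $\pi_P$. By (C2) it
descends to a principal $K$--bundle $\hE\to\hX$, which extends
$\Gamma\bs G\to X$. This is the extension of \cite[9.2]{GT} and
\cite[(1.10)]{Zu}. Let $c\colon\hX\to BK$ classify it.

For a product of neat irreducible lattices we define $\hX$ and $\hE$ as
products, extending the structure group from $\prod K_i$ to $K$.

\begin{Definition}
A map $k\colon\hX\to X_u$ is \emph{bundle preserving} if $c_u\circ k\simeq c$.
\end{Definition}

The tangent bundles of $X$ and $X_u$ are associated to the canonical bundles by
the isomorphic $K$--modules $\mathfrak p$ and $i\mathfrak p$. Hence a bundle
preserving map is tangential on $X$, that is, it pulls back the tangent bundle of
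$X_u$ to that of $X$ \cite[Lemma 2.3]{O}. If $k$ is bundle preserving and
$f\colon\hX\to G_u$ is any map, then the pointwise translate $f\cdot k$ is
bundle preserving, because $G_u$ acts on the bundle $p_u$.

Let $C\subset H^*(X_u,\Q)$ be the image of $c_u^*$, the algebra of
characteristic classes.

\begin{Lemma}\label{cartan}
There are classes $y_1,\dots,y_r$ of odd degrees $d_1,\dots,d_r$ and linearly
independent primitive classes $x_1,\dots,x_r\in H^*(G_u,\Q)$ such that
$H^*(X_u,\Q)=C\otimes\bigwedge(y_1,\dots,y_r)$, and such that the action
$G_u\times X_u\to X_u$ pulls $y_i$ back to $x_i\otimes1+1\otimes y_i$. In
particular
\begin{equation}\label{action}
(f\cdot k)^*y_i=k^*y_i+f^*x_i .
\end{equation}
\end{Lemma}

\begin{proof}
By H.~Cartan's theorem on symmetric pairs \cite[Chapters X, XI]{GHV}, we have
$H^*(X_u,\Q)=C\otimes\bigwedge(y_1',\dots,y_r')$, where the $y_i'$ have odd
degrees and the classes $x_i=p_u^*y_i'$ are primitive and linearly independent.
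Hence $\ker p_u^*$ is the ideal generated by the elements of $C$ of positive
degree.

Let $\theta$ be the involution of $G_u$ defining $X_u$. It acts on invariant
$d$--forms on $X_u$ by $(-1)^d$, so $\theta^*x_i=-x_i$. Define
$\kappa\colon X_u\to G_u$ by $\kappa(gK)=g\theta(g)^{-1}$, and put
$y_i=\frac12\kappa^*x_i$. Since $\kappa(gz)=g\kappa(z)\theta(g)^{-1}$ and $x_i$
is primitive, $y_i$ pulls back under the action as stated. In particular
$y_i-y_i'\in\ker p_u^*$, so the $y_i$ may replace the $y_i'$.
\end{proof}

\section{Examples}\label{EX}

\begin{Example}\label{hyp}
Let $X$ be a real hyperbolic manifold. Then $\hX$ has one extra point for each
cusp, and $X_u=S^n$. We have $r=0$ for even $n$, while $r=1$ and $d_1=n$ for odd
$n$. All other symmetric spaces of rank one have $r=0$.
\end{Example}

\begin{Example}\label{SL}
Let $\Gamma$ be a neat subgroup of finite index in $\SL(m,\Z)$, $m\ge3$. Then
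$X_u=\SU(m)/\SO(m)$, $r=\lfloor(m-1)/2\rfloor$ and $d_i=4i+1$. Here the
one-point compactification could not take the place of $\hX$. Indeed, $\Gamma$
has cohomological dimension $n-m+1$ \cite{BS}, so
$H^5_c(X,\Q)=H_{n-5}(X,\Q)=0$ for $m\ge7$. Every map from the one-point
compactification to $X_u$ then kills $y_1$, and so has degree zero.
\end{Example}

\begin{Example}\label{cx}
If $G$ is a simply connected complex group, then $X_u=(K\times K)/K\cong K$,
$r=\rk K$, and $p_u$ is a trivial bundle. So if one map $\hX\to X_u$ is bundle
preserving, then all are, including the constant ones. In unequal rank the map
must therefore be chosen with care.
\end{Example}

\section{Matsushima's map on the compactification}\label{MM}

The complex valued invariant forms on $D$ and on $X_u$ are both identified with
$(\bigwedge\mathfrak p_\C^*)^K$, where
$\mathfrak p_\C=\mathfrak p\oplus i\mathfrak p$. In this way we regard
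$H^*(X_u,\C)$ as the algebra of $G$--invariant forms on $D$. These forms are
closed and descend to $X$, which defines $j^*$. We use this normalization
because it respects characteristic classes without signs. The version with real
coefficients differs from it by a factor $i^{\pm d}$ in degree $d$; see Remark
\ref{sharp}.

For $1<p<\infty$ let $\mathcal A_p$ be the complex of sheaves on $\hX$
associated to
\[
O\longmapsto\{\text{forms $\omega$ on $O\cap X$ with $\omega,d\omega\in L^p$}\}.
\]
We allow measurable forms, with $d$ taken in the sense of distributions. By de
Rham regularization, smooth forms give the same cohomology on every Riemannian
manifold \cite[\S12]{GTr}. Tame partitions of unity show that the sheaves are
fine.

\begin{Theorem}[Zucker]\label{Lp}
For all sufficiently large $p$, the complex $\mathcal A_p$ is a resolution of
the constant sheaf $\C$. Hence $H^*(\hX,\C)$ is the $L^p$--cohomology of $X$.
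\end{Theorem}

\begin{proof}
For compact $X$ this is the Poincar\'e lemma. For arithmetic $X$ it is
\cite[Theorem 1 and (3.1)]{Zu}. We supply the remaining case, the stalk at a
cusp $[0,\infty)\times M$ in real rank one.

Scale the curvature to be at most $-1$. The translation $\varphi_t$ of the first
coordinate $s$ contracts vectors tangent to $M$ at least by $e^{-t}$, and
multiplies volume by $e^{-ht}$ for some $h>0$. Take $p>h$. If a form $\eta$ has
degree at least two, or has degree one and no $ds$ component, then
\[
\|\varphi_t^*\eta\|_p\le e^{-(1-h/p)t}\|\eta\|_p .
\]
So a closed $L^p$ form $\omega$ of degree at least two is the differential of
the $L^p$ form $-\int_0^\infty\varphi_t^*\iota_{\partial_s}\omega\,dt$. If
$\omega=f\,ds+\eta$ is a smooth closed $L^p$ form of degree one, then
$\varphi_t^*\eta\to0$, so the class of $\omega$ in $H^1(M)$ is zero. Thus
$\omega=du$ with $u(s,\cdot)=u(0,\cdot)+\int_0^sf$. The operator
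$f\mapsto\int_0^sf$ is bounded on $L^p(e^{-hs}ds)$, so $u\in L^p$.
\end{proof}

Invariant forms are bounded, hence lie in $L^p(X)$. We obtain a lift of $j^*$,
\[
\hj^*\colon H^*(X_u,\C)\to H^*(\hX,\C),
\]
which does not depend on $p$ for large $p$. For a product of irreducible
lattices we define $\hj^*$ by the K\"unneth formula; the next lemma then passes
to products. Its last part is \cite[Theorem 2]{Zu} in the arithmetic case.

\begin{Lemma}\label{jprop}
\begin{enumerate}
\item If $\omega$ has degree $n$, then
$\langle\hj^*\omega,[\hX]\rangle=\int_X\omega$.
\item $\hj^*$ is an injective homomorphism of algebras.
\item $\hj^*\circ c_u^*=c^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $H^n(\hX)=H_c^n(X)$, we can write $\omega=\omega'+d\eta$ with
$\omega'$ compactly supported in $X$ and $\eta,d\eta\in L^p\subset L^1$. As $X$
is complete, $\int_Xd\eta=0$.

(2) The wedge product $\mathcal A_{2p}\otimes\mathcal A_{2p}\to\mathcal A_p$
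extends the product on the constant sheaf, so it induces the cup product. By
(1), $\hj^*$ is nonzero in degree $n$. By Poincar\'e duality in $X_u$ it is
injective.

(3) Local trivializations of $\hE$ pulled back from smooth trivializations of
the bundles $R_P\bs G\to D_P$ have tame transition functions. With a tame
partition of unity, the usual construction therefore classifies $\hE$ by a tame
map $f\colon\hX\to M$, where $M$ is the quotient of a highly connected Stiefel
manifold by $K$. Pull back a connection from $M$ to a connection $\nabla_1$ over
$X$. Since $f$ has bounded derivative, it maps the de Rham resolution on $M$
into $\mathcal A_p$. So the Chern--Weil forms of $\nabla_1$ represent the
characteristic classes of $\hE$ in $L^p$--cohomology.

Let $\nabla_0$ be the $G$--invariant connection. We claim that
$\nabla_1-\nabla_0$ is bounded. It suffices to check this near a point of $D_P$.
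The group $P/R_P$ acts on $D_P$ transitively with compact stabilizers, so
$R_P\bs G\to D_P$ has an invariant connection. Let $\nabla_P$ be its pullback to
$D$. Near the given point, $\nabla_1-\nabla_P$ is the pullback of a smooth form
on $D_P$, so it is bounded. The form $\nabla_P-\nabla_0$ is invariant under the
transitive action of $P$ on $D$, so it is bounded too. This proves the claim.

The curvatures of $\nabla_0$ and $\nabla_1$ are bounded. By the claim, so are
the curvatures along the segment joining them, and so are the transgression
forms. Hence the Chern--Weil forms of $\nabla_0$ also represent the
characteristic classes of $\hE$. Finally, the invariant connections over $D$ and
$X_u$ both have curvature $-[\,\cdot\,,\cdot\,]$ on $\mathfrak p_\C$, so their
Chern--Weil forms correspond under our identification.
\end{proof}

For $g\in\Comm(\Gamma)$ put $\Gamma_g=\Gamma\cap g^{-1}\Gamma g$ and
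$\hX_g=\Gamma_g\bs\hD$. Let $\rho_g,\rho_g'\colon\hX_g\to\hX$ be induced by
$x\mapsto x$ and $x\mapsto gx$. The next lemma is a form of the familiar
principle that invariant forms give the part of the cohomology on which Hecke
correspondences act trivially; compare \cite{Fra}.

\begin{Lemma}\label{stable}
Let $\Delta\subset\Comm(\Gamma)$ be a subgroup which is dense in $G$. A class
$u\in H^d(\hX,\C)$ lies in $\im\hj^*$ if and only if
$\rho_g^*u=\rho_g'^*u$ for all $g\in\Delta$.
\end{Lemma}

\begin{proof}
The map from $H^*(\hX,\C)$ to $L^p$--cohomology is induced by the inclusion of
the constant sheaf, so it commutes with $\rho_g^*$ and $\rho_g'^*$. An invariant
form has the same pullback under both maps. This gives necessity.

Conversely, suppose that $u$ satisfies the condition, and fix a large $p$. The
$L^p$--cohomology of $X$ is finite dimensional, so the exact forms are a closed
subspace of $L^p$. By uniform convexity, $u$ has a representative $\omega$ of
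least $L^p$ norm.

The pullback of $\omega$ under a finite Riemannian covering of degree $e$ again
has least norm in its class. Indeed, if $\omega'$ is in that class, then its
average $\bar\omega'$ over the sheets represents $u$, and
$\|\omega'\|_p^p\ge e\|\bar\omega'\|_p^p\ge e\|\omega\|_p^p$. Thus
$\rho_g^*\omega$ and $\rho_g'^*\omega$ minimize the norm in the same class. By
strict convexity they are equal. So the lift of $\omega$ to $D$ is
$\Delta$--invariant. Since $G$ acts continuously on distributional forms, the
lift is $G$--invariant.
\end{proof}

\section{Construction of the extended tangential map}\label{CTM}

We write $Y^\wedge_\ell$ for the Bousfield--Kan completion of a space $Y$ at a
prime $\ell$ \cite{BK}. Fix a Chevalley group scheme $\mathbf G$ over $\Z$,
closed in some $\GL_m$, with $\mathbf G(\C)=G_c$.

\begin{Definition}
Let $q$ be a prime, and embed the ring $W$ of Witt vectors of $\overline\F_q$ in
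$\C$ in any way. The group
\[
\Lambda=G\cap\ker\bigl(\mathbf G(W)\to\mathbf G(\overline\F_q)\bigr),
\]
with the discrete topology, is called a \emph{reduction kernel of characteristic
$q$}.
\end{Definition}

The following lemma is the input from the method of Deligne and Sullivan.

\begin{Lemma}\label{DS}
\begin{enumerate}
\item Let $\Delta\subset G$ be a finitely generated subgroup. For infinitely
many $q$ there is a reduction kernel $\Lambda$ of characteristic $q$ such that
$\Delta\cap\Lambda$ has finite index in $\Delta$.
\item If $\Lambda$ has characteristic $q\ne\ell$, then $B\Lambda\to\cpl{BG_c}$
is null-homotopic.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The matrix entries of $\Delta$ lie in a finitely generated subring of $\C$.
Such a ring embeds in $\Z_q$ for infinitely many $q$ \cite{Ca}. The inverse of
such an embedding extends to an embedding $W\to\C$, since $W$ has the
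cardinality of the continuum. Then $\Delta\subset\mathbf G(\Z_q)$, and its
reduction is finite.

(2) By \cite[Proposition 8.8]{Fr}, the maps of simplicial schemes
$B\mathbf G_{\overline\F_q}\to B\mathbf G_W\leftarrow B\mathbf G_\C$ induce
equivalences of $\ell$--completed \'etale homotopy types, and the last of these
is $\cpl{BG_c}$. The spectra of $\overline\F_q$, $W$ and $\C$ are \'etale
contractible. Hence the map to $\cpl{BG_c}$ from the classifying space of the
discrete group $\mathbf G(W)$ factors up to homotopy through that of
$\mathbf G(\overline\F_q)$; compare \cite[proof of Lemma 2.2]{CMP}. The image of
$\Lambda$ in $\mathbf G(\overline\F_q)$ is trivial.
\end{proof}

If $\Gamma\subset\Lambda$ and $X$ is noncompact, the map $X\to B\Lambda$ does
not extend to $\hX$, since unipotent elements die in $\pi_1(\hX)$. We replace
$B\Lambda$ by a space $Z$ in which they die as well.

Fix an Iwasawa decomposition $G=KAN$, and let $S$ be $G/N$ regarded as a
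discrete set. For $\sigma=(g_0N,\dots,g_eN)\in S^{e+1}$ put
\[
N_\sigma=\bigcap_i g_iNg_i^{-1},\qquad B_\sigma=\bigcap_i g_iANg_i^{-1}.
\]
An element $b$ of $AN$ has positive eigenvalues, and its principal logarithm
lies in the Lie algebra of $AN$. The same holds for $N$. So $B_\sigma$ and
$N_\sigma$ are closed under $b\mapsto b^t=\exp(t\log b)$ for $t\in\R$, and are
contractible. The group $B_\sigma$ acts freely and properly on $D$. Therefore
$B_\sigma\bs G\to B_\sigma\bs D$ is a principal $K$--bundle over a contractible
manifold.

Given a reduction kernel $\Lambda$, put
\[
Z_e=\Lambda\Big\backslash\coprod_{\sigma\in S^{e+1}}B_\sigma\bs D ,
\]
where $\lambda(\sigma,B_\sigma z)=(\lambda\sigma,B_{\lambda\sigma}\lambda z)$.
The stabilizer of $\sigma$ is $\Lambda_\sigma=\Lambda\cap N_\sigma$, and it acts
trivially on $B_\sigma\bs G$. So $Z_e$ is a disjoint union of manifolds
$B_\sigma\bs D$, one for each $\Lambda$--orbit in $S^{e+1}$, and it carries a
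principal $K$--bundle.

Omitting an entry of $\sigma$ enlarges $B_\sigma$. This gives face maps
$Z_e\to Z_{e-1}$, covered by bundle maps. Let $Z$ be obtained from
$\coprod_e\Delta^e\times Z_e$ by the face identifications, where $\Delta^e$ is
the standard simplex. The space $Z$ is paracompact and has the homotopy type of
a CW complex. The same construction with $G$ in place of $D$ gives a principal
$K$--bundle over $Z$. Let $c_Z\colon Z\to BK$ classify it.

\begin{Lemma}\label{Znull}
If $\Lambda$ has characteristic $q\ne\ell$, then the composite
$Z\to BK\to\cpl{BG_u}$ is null-homotopic.
\end{Lemma}

\begin{proof}
If $u\in\Lambda_\sigma$, then
$u^{1/\ell}=\sum_i\binom{1/\ell}{i}(u-1)^i$ lies in $N_\sigma$. The sum is
finite and its coefficients lie in $\Z[1/\ell]\subset W$. So $u^{1/\ell}$ has
entries in $W$ and reduces to the identity. Thus $\Lambda_\sigma$ is a uniquely
$\ell$--divisible nilpotent group, and hence has the $\F_\ell$--homology of a
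point \cite[Chapter V]{BK}.

Put $Y_e=\Lambda\bs(S^{e+1}\times E\Lambda\times D)$, and glue these spaces to a
space $Y$ in the same way. On the component belonging to $\sigma$, the
projection $Y_e\to Z_e$ is
\[
\Lambda_\sigma\bs(E\Lambda\times D)\to B_\sigma\bs D ,
\]
a map between $\F_\ell$--acyclic spaces. By induction over the skeleta,
$Y\to Z$ is an $\F_\ell$--homology equivalence.

The realization of $S^{\bullet+1}$ is contractible. So
$Y=\Lambda\bs(T\times D)$ for a free contractible $\Lambda$--complex $T$, and
$Y\simeq B\Lambda$. The bundle over $Z$ pulls back to $\Lambda\bs(T\times G)$.
The equivariant isomorphism $G\times_KG_c\to D\times G_c$,
$(g,h)\mapsto(gK,gh)$, identifies its extension to $G_c$ with the flat bundle
defined by $\Lambda\subset G_c$. By Lemma \ref{DS}, the map
$Y\to\cpl{BG_u}\simeq\cpl{BG_c}$ is null-homotopic. The lemma follows, because
an $\F_\ell$--homology equivalence induces a bijection on homotopy classes of
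maps into $\cpl{BG_u}$.
\end{proof}

\begin{Lemma}\label{mu}
Suppose that $\Gamma\subset\Lambda$. There is a map $\mu\colon\hX\to Z$ such
that $c_Z\circ\mu\simeq c$, and such that $\mu\circ\rho_g\simeq\mu\circ\rho_g'$
for all $g\in\Lambda\cap\Comm(\Gamma)$.
\end{Lemma}

\begin{proof}
By a \emph{labelling} for $\Gamma$ we mean a finite sequence of triples
$(O_i,\phi_i,s_i)$ with the following properties. The $O_i$ are
$\Gamma$--invariant open subsets of $\hD$. The $\phi_i$ form a
$\Gamma$--invariant partition of unity, and the support of $\phi_i$ lies in
$O_i$. The maps $s_i\colon O_i\to S$ are locally constant and
$\Gamma$--equivariant, and
\[
R_P\subset B_{s_i(x)}\qquad\text{for all }x\in O_i\cap D_P .
\]

Labellings exist. Given $x\in D_P$, take $U$ as in (C2), and take $s\in S$ with
$R_P\subset B_s$. Then $N_P\subset N_s$, so $\Gamma_x$ fixes $s$, and we may
assign the value $\gamma s$ to $\gamma U$. The required inclusions hold because
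$U\subset\hD(P)$. Finitely many sets $\Gamma U$ cover $\hD$, and we lift a
subordinate partition of unity from $\hX$.

Given a labelling and a point $x\in D_P$, let $i_0<\dots<i_e$ be the indices
with $x\in O_i$. Put $\sigma=(s_{i_0}(x),\dots,s_{i_e}(x))$. Since
$R_P\subset B_\sigma$, the point $x$ has an image $\bar x\in B_\sigma\bs D$.
Define $\mu(x)$ to be the image in $Z$ of
\[
\bigl((\phi_{i_0}(x),\dots,\phi_{i_e}(x)),[\sigma,\bar x]\bigr)
\in\Delta^e\times Z_e .
\]
Near $x$ the other $\phi_i$ vanish. So, by the face identifications, $\mu$ is
given near $x$ by this formula with the same $\sigma$. Its last coordinate there
is $\pi_P$ followed by the projection $D_P\to B_\sigma\bs D$. Hence $\mu$ is
continuous. It descends to $\hX$ because $\Gamma\subset\Lambda$. The same
formula on $\widehat G$ gives a bundle map covering $\mu$, so
$c_Z\circ\mu\simeq c$.

Any two labellings give homotopic maps: concatenate them, and use the partitions
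of unity $((1-t)\phi_i,\,t\phi_j')$ for $0\le t\le1$. Now $\mu\circ\rho_g$ comes
from the given labelling, regarded as a labelling for $\Gamma_g$. If
$g\in\Lambda$, then $\mu\circ\rho_g'$ comes from the labelling for $\Gamma_g$
consisting of $g^{-1}O_i$, $x\mapsto\phi_i(gx)$ and $x\mapsto g^{-1}s_i(gx)$. So
these two maps are homotopic.
\end{proof}

\begin{Theorem}\label{exist}
If $\Gamma$ lies in two reduction kernels of different characteristics, then
there is a bundle preserving map $\hX\to X_u$.
\end{Theorem}

\begin{proof}
For each prime $\ell$, one of the two kernels has characteristic different from
$\ell$. By Lemmas \ref{Znull} and \ref{mu}, the composite
$\hX\to BK\to\cpl{BG_u}$ is null-homotopic. Sullivan's Hasse principle
\cite[Theorem 3.2]{Su} says that a map from a finite complex to a simply
connected complex of finite type is null-homotopic if it becomes so after
completion at every prime. Hence $\hX\to BK\to BG_u$ is null-homotopic, and $c$
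lifts to the fibre $X_u$.
\end{proof}

\section{Nonzero degree in the general case}\label{ND}

\begin{Definition}
A neat irreducible lattice $\Gamma$ is \emph{admissible} if it lies in reduction
kernels $\Lambda_1,\Lambda_2$ of different characteristics, and either $G$ has
real rank one or $\Comm(\Gamma)\cap\Lambda_1\cap\Lambda_2$ is dense in $G$.
\end{Definition}

In the notation of Lemma \ref{cartan}, put
$V=\bigoplus_{i=1}^rH^{d_i}(\hX,\Q)$. We write $k^*y$ and $f^*x$ for the
elements $(k^*y_i)_i$ and $(f^*x_i)_i$ of $V$. Let
\[
L=\{f^*x\mid f\colon\hX\to G_u\},\qquad
I=\{b\in V\mid b_i\in\im\hj^*\text{ for all }i\}.
\]
The next lemma uses only that $\hX$ is a finite complex.

\begin{Lemma}\label{lattice}
$L$ is a finitely generated subgroup which spans $V$.
\end{Lemma}

\begin{proof}
It is a subgroup because the $x_i$ are primitive. It is finitely generated
because some multiple of each $x_i$ is integral. We now use two results of Serre
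\cite{Se}. Since $G_u$ is rationally a product of odd spheres, there is a map
$S^{d_i}\to G_u$ on which $x_i$ is nonzero and the other $x_j$ vanish. Since
$d_i$ is odd, every class in $H^{d_i}(\hX,\Q)$ has a positive multiple which is
the pullback of the generator under a map $\hX\to S^{d_i}$. The composites of
these maps give a spanning set of $V$.
\end{proof}

\begin{Lemma}\label{key}
Let $\Gamma$ be admissible.
\begin{enumerate}
\item $I\otimes\C$ consists of all $b\in V\otimes\C$ with entries in
$\im\hj^*$.
\item There is a bundle preserving map $k\colon\hX\to X_u$ with $k^*y\in I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $k_0$ be a map given by Theorem \ref{exist}. If $G$ has real rank one, then
$V$ is $0$ or $H^n(\hX,\Q)$ by Example \ref{hyp}. Then $I=V$ by Lemma
\ref{jprop}, and we are done.

Otherwise put $\Delta=\Comm(\Gamma)\cap\Lambda_1\cap\Lambda_2$. By Lemma
\ref{stable}, $I$ is the space of solutions in $V$ of the rational linear
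equations
\begin{equation}\label{hecke}
\rho_g^*b_i=\rho_g'^*b_i\qquad(g\in\Delta,\ 1\le i\le r).
\end{equation}
Hence $I\otimes F$ is their space of solutions over any field $F\supset\Q$.
Taking $F=\C$ gives (1).

For (2), fix a prime $\ell$. Let $\Lambda$ be one of $\Lambda_1,\Lambda_2$ whose
characteristic is not $\ell$, and take the corresponding $Z$ and $\mu$. Since
$BG_u$ is simply connected,
\[
\cpl{X_u}\to\cpl{BK}\to\cpl{BG_u}
\]
is a fibration sequence \cite[II.5.1]{BK}. The action of
$\Omega\cpl{BG_u}\simeq\cpl{G_u}$ on the fibre is the completion of the action
of $G_u$ on $X_u$. By Lemma \ref{Znull}, $c_Z$ lifts to a map
$h\colon Z\to\cpl{X_u}$. The maps $h\mu$ and $k_0$ from $\hX$ to the fibre
become homotopic in $\cpl{BK}$. So $h\mu\simeq f_\ell\cdot k_0$ for some
$f_\ell\colon\hX\to\cpl{G_u}$.

Apply the functor $H^*(-,\Z_\ell)\otimes\Q$. It is unchanged by completing
$X_u$, $G_u$ or their product, so \eqref{action} still holds. We get
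\begin{equation}\label{local}
\mu^*h^*y=k_0^*y+f_\ell^*x\qquad\text{in }V\otimes\Q_\ell .
\end{equation}
By Lemma \ref{mu} the left side satisfies \eqref{hecke}, so it lies in
$I\otimes\Q_\ell$. Since $\hX$ is a finite complex, $[\hX,\cpl{G_u}]$ is the
pro-$\ell$ completion of the finitely generated nilpotent group $[\hX,G_u]$
\cite[VI.5, VI.7]{BK}. The homomorphism $f\mapsto f^*x$ is continuous on this
completion. Hence $f_\ell^*x\in L\otimes\Z_\ell$.

Let $\bar b$ and $\bar L$ be the images of $k_0^*y$ and $L$ in $V/I$. By
\eqref{local}, $\bar b\in\bar L\otimes\Z_\ell$, and this holds for every $\ell$.
As $\bar b$ is a rational vector and $\bar L$ is a lattice in $V/I$, it follows
that $\bar b\in\bar L$. So there is a map $f\colon\hX\to G_u$ with
$k_0^*y+f^*x\in I$. Take $k=f\cdot k_0$.
\end{proof}

\begin{Theorem}\label{main}
Let $\Gamma$ be any lattice in $G$. There are a finite cover $X'=\Gamma'\bs D$
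of $\Gamma\bs D$ and a bundle preserving map $k\colon\hX'\to X_u$, in particular
a map tangential on $X'$, such that
\[
k^*=\hj^*\circ\alpha
\]
for an automorphism $\alpha$ of the graded algebra $H^*(X_u,\C)$ which is the
identity on $C$. If $\Gamma$ is admissible, one may take $\Gamma'=\Gamma$.
\end{Theorem}

\begin{proof}
First let $\Gamma$ be admissible. By Lemma \ref{key}(2) and \eqref{action},
every point of some coset of $L\cap I$ in $I$ is $k^*y$ for a bundle preserving
map $k$. By Lemma \ref{lattice}, $L\cap I$ spans $I$. So this coset is Zariski
dense in $I\otimes\C$.

Let $a$ span the top degree of $C$, so that $ay_1\cdots y_r$ spans
$H^n(X_u,\Q)$. Consider the polynomial
\[
\Phi(b)=\bigl\langle\hj^*(a)\,b_1\cdots b_r,[\hX]\bigr\rangle
\]
on $I\otimes\C$. The point $(\hj^*y_i)_i$ lies in $I\otimes\C$ by Lemma
\ref{key}(1), and $\Phi$ is nonzero there by Lemma \ref{jprop}. So we can choose
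a bundle preserving $k$ with $k^*y\in I$ and $\Phi(k^*y)\ne0$.

By Lemma \ref{jprop}(3), $k^*$ and $\hj^*$ agree on $C$. Since $C$ and the $y_i$
generate $H^*(X_u,\C)$, the image of $k^*$ lies in $\im\hj^*$. As $\hj^*$ is
injective, $k^*=\hj^*\circ\alpha$ for an algebra endomorphism $\alpha$ which is
the identity on $C$. The inequality $\Phi(k^*y)\ne0$ says that $\alpha$ is
nonzero in degree $n$. By Poincar\'e duality $\alpha$ is injective, hence an
automorphism.

Next let $\Gamma$ be any irreducible lattice. In real rank one put
$\Delta=\Gamma$. Otherwise $\Comm(\Gamma)$ is dense. Like every dense subgroup
of a connected semisimple group, it contains a finitely generated dense subgroup
\cite{BG}; let $\Delta$ be generated by this subgroup and $\Gamma$. By Lemma
\ref{DS}(1) there are reduction kernels $\Lambda_1,\Lambda_2$ of different
characteristics such that $\Delta\cap\Lambda_1\cap\Lambda_2$ has finite index in
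$\Delta$. Since $G$ is connected, this subgroup is dense if $\Delta$ is. So
every neat subgroup of finite index in $\Gamma\cap\Lambda_1\cap\Lambda_2$ is
admissible.

Finally, an arbitrary lattice now has a subgroup $\Gamma'$ of finite index which
is a product of admissible lattices in normal subgroups $G_i$. Take the product
of the maps just constructed, and compose it with the finite covering
$\prod(G_i)_u/K_i\to X_u$. This covering is compatible with the canonical
bundles and is an isomorphism on invariant forms, so the composite has the
required properties.
\end{proof}

\begin{Corollary}\label{degree}
The map $k$ of Theorem \ref{main} has nonzero degree. Moreover:
\begin{enumerate}
\item If $r=0$, then $k^*=\hj^*$ and $|\deg k|=\vol(X')/\vol(X_u)$.
\item If $r>0$, the degrees of the maps $\hX'\to X_u$ satisfying the conclusion
of the theorem include an infinite arithmetic progression. No continuous map
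$\hX'\to X_u$ induces $\hj^*$ itself, whichever cover is taken.
\end{enumerate}
\end{Corollary}

\begin{proof}
The degree is nonzero because $\hj^*\circ\alpha$ is injective. If $r=0$, then
$C=H^*(X_u,\Q)$, so $\alpha$ is the identity, and Lemma \ref{jprop}(1) gives the
degree.

Let $r>0$ and $b=k^*y$. By Lemma \ref{lattice} there is an integer $e\ge2$ with
$(eb_1,0,\dots,0)\in L$. By \eqref{action}, for each $t\in\Z$ we can change $k$
so as to replace $b_1$ by $(1+te)b_1$ and keep the other $b_i$. The new map
satisfies the conclusion of the theorem and has degree $(1+te)\deg k$. Finally,
$y_1$ is a form of odd degree which is real on $i\mathfrak p$, so it is purely
imaginary on $\mathfrak p$. Thus $\hj^*y_1$ is nonzero and purely imaginary,
whereas a continuous map takes real classes to real classes.
\end{proof}

\begin{Remark}\label{sharp}
The finite cover cannot be omitted. There are closed orientable hyperbolic
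manifolds with $w_2\ne0$ \cite{MRS}, and these have no tangential map to a
sphere.

Multiplication by $i^{\pm d}$ in degree $d$ is an algebra automorphism. So $k$
also realizes the real version of Matsushima's map up to an automorphism, which
now acts on $C$ by the signs $(-1)^{d/2}$. The last assertion of Corollary
\ref{degree}, however, depends on our normalization. To realize the real version
exactly, one would need $\vol(X')/\vol(X_u)$ to be rational. For hyperbolic
$3$--manifolds this asks whether the volume is a rational multiple of $\pi^2$, a
question which we do not decide. Nor do we determine the whole set of degrees
when $r>0$.
\end{Remark}

We end by returning to Example \ref{SL}. Let $q_1\ne q_2$ be primes, and let
$\Gamma$ have finite index in the principal congruence subgroup of level
$q_1q_2$ in $\SL(m,\Z)$. Take $\mathbf G=\SL_m$. Then $\Gamma$ is neat and lies
in reduction kernels $\Lambda_1,\Lambda_2$ of characteristics $q_1,q_2$. For a
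third prime $q_3$, the group $\Comm(\Gamma)\cap\Lambda_1\cap\Lambda_2$ contains
the elementary matrices with off-diagonal entry in $q_1q_2\Z[1/q_3]$, so it is
dense. Thus $\Gamma$ is admissible, and $\hX$ itself has a map of nonzero degree
to $\SU(m)/\SO(m)$ which is tangential on $X$.

\end{document}
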